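\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\de{\delta}
\def\la{\lambda}
\def\si{\sigma}
\def\ga{\gamma}
\def\De{\Delta}
\def\<{\langle}
\def\>{\rangle}
\def\id{\operatorname{id}}
\def\Div{\operatorname{Div}}
\def\Tor{\operatorname{Tor}}
\def\rad{\operatorname{rad}}
\def\sgn{\operatorname{sgn}}
\def\Z{\mathbf Z}
\def\Q{\mathbf Q}
\def\F{\mathbf F}
\def\T{\mathcal T}
\def\HK{\mathcal H_K}
\def\HGL{\mathcal H_{GL}}
\def\graft{\triangleright}

\begin{document}
\title{Rooted Trees and Hopf Algebras\\ over Arbitrary Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In characteristic zero, a theorem of Hoffman identifies the Grossman-Larson
Hopf algebra with the graded dual of Kreimer's Hopf algebra. We study both
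over the integers, using a family of ordered monoids of rooted trees.
We show that the dual of Kreimer's algebra is freely generated by sequences
of divided powers, so that Kreimer's algebra is a quasi-shuffle Hopf algebra
over every commutative ring. The Grossman-Larson algebra, in contrast, has
infinite global dimension over every field of positive characteristic. For
each prime $p$ we find all the bidegrees in which its homology has
$p$-torsion.
\par
These results give the exact range of the duality. Over a commutative ring
$k$, the two sides are isomorphic through degree $n$ as Hopf algebras if and
only if $n!$ is invertible in $k$, and as algebras if and only if
$\lfloor n/3\rfloor!$ is invertible in $k$.
\end{abstract}

\section{Introduction}
Rooted trees generate Kreimer's commutative Hopf algebra $\HK$ \cite{CK},
and they form a basis of the cocommutative Hopf algebra $\HGL$ of
R.~Grossman and R.~G.~Larson \cite{GL}. Correcting a result of F.~Panaite
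\cite{Pa}, M.~E.~Hoffman \cite[Prop.~4.4]{Ho} constructed an isomorphism
$\chi$ from $\HGL$ to the graded dual $\HK^{gr}$ over any field of
characteristic zero. This duality is now part of the theory of pre-Lie
algebras \cite{CL,OG}. The structure of its two sides is also known in
characteristic zero. L.~Foissy \cite{Fo} showed that their Lie algebra of
primitives is free, so that $\HK$ is a shuffle Hopf algebra; see
\cite{Ch,BL,Do,FP} for other proofs and refinements.
\par
Both Hopf algebras, and the map $\chi$, are defined over $\Z$. But $\chi$
multiplies each tree by the order of its symmetry group, so it does not
identify them there, and the results just cited leave their integral
structure open. In characteristic $p$ there is work on pre-Lie algebras by
A.~Dzhumadil'daev \cite{Dz} and I.~Dokas \cite{Dk}. There is also a
classification by N.~J.~Kuhn \cite{Ku}, over perfect fields, of the connected
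graded cocommutative Hopf algebras that are free as algebras and satisfy a
splitting condition. In this paper we determine $\HK^{gr}$ over every
commutative ring, and find exactly when $\HGL$ agrees with it.
\par
In \S2 we make the set of rooted trees into a totally ordered monoid, in one
way for each prime $p$ and in one more way for $p=\infty$. Its product is
the leading term of the Grossman-Larson product mod $p$. The monoid is free
for $p=\infty$, and in \S3 we deduce that $\HK^{gr}$ is a free associative
algebra over $\Z$. We then show that the generators can be arranged in
sequences of divided powers (Proposition 3.5). Thus $\HK^{gr}$ is a free
product of copies of the Hopf algebra of noncommutative symmetric functions,
and $\HK$ is a quasi-shuffle Hopf algebra over $\Z$.
\par
In \S4 we turn to $\HGL$. Let $\si_i$ be the least total number of vertices
in $i$ distinct rooted trees, so that
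$\si_1,\si_2,\ldots=1,3,6,9,13,17,\dots$. For a field $k$ of characteristic
$p$ and $i\ge2$, we prove (Proposition 4.2) that
$$
\Tor_i^{\HGL}(k,k)\ \text{is nonzero in degree $n$}
\quad\Longleftrightarrow\quad p\mid n\ \text{ and }\ n\ge p\si_i .
$$
In particular Foissy's theorem fails for the free pre-Lie algebra in every
positive characteristic, and a minimal presentation of $\HGL$ has relations
in exactly the degrees $3p,4p,5p,\dots$. Our extension of Hoffman's theorem
follows (Proposition 4.4). Over a commutative ring $k$, the Hopf algebras
$\HGL$ and $\HK^{gr}$ are isomorphic through degree $n$ if and only if $n!$
is a unit, and the underlying algebras are isomorphic through degree $n$ if
and only if $\lfloor n/3\rfloor!$ is a unit. These statements concern all
possible isomorphisms, not only $\chi$.

\section{The Monoids of Rooted Trees}
We use the notation of \cite{Ho}. Let $\T$ be the set of isomorphism classes
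of finite rooted trees. A forest is a commutative monomial in trees, the
empty forest being 1, and $|u|$ is the number of vertices of a forest $u$.
Joining a new root to the roots of $u$ gives a tree $B_+(u)$ of degree $|u|$,
whose branches are the factors of $u$. The inverse of $B_+$ is $B_-$. We
write $\bullet=B_+(1)$, and $\ell_m$ for the path with $m$ vertices rooted at
one end. Let $T_n$ be the number of trees of degree $n$. The automorphism
group $SG(t)$ of a tree $t$ satisfies
\begin{equation}\label{sg}
\Big|SG\Big(B_+\Big(\prod_{a\in\T} a^{m_a}\Big)\Big)\Big|
=\prod_{a\in\T} m_a!\,|SG(a)|^{m_a}.
\end{equation}
\par
Let $s,t$ be trees, and let $f$ be a function from the branches of $s$
(repeated branches being distinguished) to the vertices of $t$. Joining each
branch by a new edge to its image under $f$ gives a tree $t_f$. The
Grossman-Larson product is $s\circ t=\sum_f t_f$.
\par
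For the rest of this section $p$ is a prime or $\infty$. Every tree can be
written as $t=B_+(z^pt_1\cdots t_r)$, where $z$ is a forest and each tree
occurs fewer than $p$ times among $t_1,\dots,t_r$. (For $p=\infty$ we take
$z=z^p=1$.) This expression is unique up to the order of the $t_j$, which we
call the loose branches of $t$. Define recursively
$$
\la(t)=1+\la(t_1)+\dots+\la(t_r).
$$
If $t=B_+(y^ps_1\cdots s_m)$ is any expression with $y$ a forest and the
$s_j$ trees, then
\begin{equation}\label{carry}
\la(t)\le1+\la(s_1)+\dots+\la(s_m),
\end{equation}
with equality only if $s_1,\dots,s_m$ are exactly the loose branches of $t$.
\par
Fix a total order on forests that is preserved by multiplication and has 1
as least element. We define a total order $<$ on $\T$ by recursion on $\la$.
The loose branches of $t$ have smaller $\la$ than $t$, so we can arrange that
$t_1\ge\dots\ge t_r$. We then call
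$$
t=[z;t_1,\dots,t_r]
$$
the standard form of $t$. Trees are compared first by $\la$, then by the
sequences $(t_1,\dots,t_r)$ in lexicographic order, and last by the forests
$z$ in the fixed order. The least tree is $\bullet=[1;\,]$.
\par
For $t=[z;t_1,\dots,t_r]$, define $s*t=B_+(z^pB_-(s))$ if $r=0$, and
$s*t=B_+(z^p(s*t_1)t_2\cdots t_r)$ if $r>0$. In other words, we start at the
root of $t$, pass into a largest loose branch as long as there is one, and
attach all the branches of $s$ at the vertex where we stop.

\begin{prop}
The product $*$ makes $\T$ a monoid with identity $\bullet$, in which degrees
add and $\la(s*t)=\la(s)+\la(t)-1$. It is strictly increasing in each
variable. If $s=[y;s_1,\dots,s_m]$ and $t=[z;t_1,\dots,t_r]$, then in
standard form
\begin{equation}\label{star}
s*t=\begin{cases}[yz;s_1,\dots,s_m],&\text{if $r=0$,}\\
[z;s*t_1,t_2,\dots,t_r],&\text{if $r>0$.}\end{cases}
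\end{equation}
\end{prop}
\begin{proof}
It is clear that degrees add and that $\bullet$ is an identity. We prove
equation \eqref{star}, the formula for $\la$, and monotonicity in $s$
together, by induction on $\la(t)$. All three are immediate for $r=0$. If
$r>0$ and $s\ne\bullet$, then $s*t_1>t_1$ by induction. Hence $s*t_1$ exceeds
each of $t_2,\dots,t_r$, and \eqref{star} is a standard form. The other two
statements follow from it and the induction hypothesis.
\par
Next let $t<t'$. If $\la(t)<\la(t')$, or if neither tree has a loose branch,
then clearly $s*t<s*t'$. Otherwise $\la(t)=\la(t')>1$, and the largest loose
branches satisfy $t_1\le t_1'$. If $t_1<t_1'$, then $s*t_1<s*t_1'$ by
induction on $\la$. If $t_1=t_1'$, the comparison is decided by entries that
\eqref{star} does not change. In both cases $s*t<s*t'$.
\par
Finally, we show that $(s*s')*t=s*(s'*t)$. If $r=0$, right multiplication by
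$t$ multiplies the forest before the semicolon by $z$, and by \eqref{star}
this commutes with left multiplication by $s$. The case $r>0$ follows from
\eqref{star} by induction.
\end{proof}

Put $w(t)=1$ if $r=0$, and $w(t)=\mu\,w(t_1)$ if $r>0$, where $\mu$ is the
number of loose branches equal to $t_1$. If $p$ is finite then $\mu<p$, so
$w(t)$ is prime to $p$. By induction from equation \eqref{star},
\begin{equation}\label{w}
w(s*t)=w(s)\quad\text{for $s\ne\bullet$.}
\end{equation}
In the next result, congruence mod $\infty$ means equality.

\begin{prop}
For rooted trees $s\ne\bullet$ and $t$,
$$
s\circ t\equiv w(t)\,(s*t)+(\text{a sum of trees less than $s*t$})\pmod p .
$$
If $t$ has no loose branches, then $s\circ t\equiv s*t\pmod p$.
\end{prop}
\begin{proof}
Divide the branches of $s$ into its loose branches and blocks of $p$
isomorphic branches. Do the same for $t$, and then recursively inside each
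loose branch of $t$. Call a vertex of $t$ loose if it lies in none of the
resulting blocks. Call a function $f$ good if it is constant on each block of
$s$ and all its values are loose. For $p=\infty$ every $f$ is good. For
finite $p$, let one cyclic group of order $p$ rotate each block of $s$ and of
$t$. The product of these groups acts on the functions $f$ without changing
the isomorphism class of $t_f$, and its fixed points are the good functions.
Hence
$$
s\circ t\equiv\sum_{f\ \text{good}}t_f\pmod p .
$$
We show by induction on $\la(t)$ that $t_f\le s*t$ for good $f$, with
equality for exactly $w(t)$ of them when $s\ne\bullet$. The inequality is
trivial for $s=\bullet$, so assume $s\ne\bullet$. If $t$ has no loose
branches, the only good function sends everything to the root and gives
$s*t$. This also proves the second statement.
\par
Let $t=[z;t_1,\dots,t_r]$ with $r>0$. For $1\le j\le r$, let $s^{(j)}$ be the
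tree whose branches are those that $f$ sends into $t_j$, and let $t_j'$ be
the result of attaching them to $t_j$. The branches of $s^{(j)}$ consist of
some blocks and some loose branches of $s$, so $s^{(j)}\le s$. By induction
and Proposition 2.1,
\begin{equation}\label{chain}
t_j'\le s^{(j)}*t_j\le s*t_1 .
\end{equation}
Now $t_f=B_+((zy)^p\,u\,t_1'\cdots t_r')$, where $y^p$ and $u$ are the
products of the blocks and of the loose branches of $s$ that are sent to the
root. By \eqref{carry} and the first inequality of \eqref{chain},
$$
\la(t_f)\le\la(s)+\la(t)-1=\la(s*t).
$$
If this inequality is strict, then $t_f<s*t$. If not, the loose branches of
$t_f$ are the $t_j'$ and the factors of $u$. Each factor of $u$ has
$\la$ less than $\la(s)\le\la(s*t_1)$, and so is less than $s*t_1$.
Therefore $t_f<s*t$ unless both inequalities of \eqref{chain} are equalities
for some $j$. In that case $f$ sends all the branches of $s$ into $t_j$, we
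have $t_j=t_1$, and $t_f=s*t$. There are $\mu$ choices of $j$, and by
induction $w(t_1)$ such functions for each.
\end{proof}

Say that $t'$ divides $t$ if $t=s*t'$ for some $s$. By Proposition 2.1, $s$
is then unique. Let $\Div(t)$ be the set of divisors of $t$, ordered by
divisibility, and call $t\ne\bullet$ irreducible if its only divisors are
$\bullet$ and $t$. Equation \eqref{star} shows that the divisors of
$t=[z;t_1,\dots,t_r]$ are of two kinds:
\begin{enumerate}
\item[(a)] the trees $[y;\,]$, where the monomial $y$ divides $z$;
\item[(b)] if $r>0$, the trees $[z;t',t_2,\dots,t_r]$, where $t'$ is a divisor
of $t_1$ for which this expression is a standard form.
\end{enumerate}
Those of kind (a) are ordered like the monomials $y$, those of kind (b) are
ordered like the trees $t'$ in $\Div(t_1)$, and each of kind (a) divides each
of kind (b). The trees $t'$ allowed in (b) form an upper set of $\Div(t_1)$,
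since a proper multiple of an allowed tree exceeds each of $t_2,\dots,t_r$.

\begin{prop}
Let $p=\infty$. Then $(\T,*)$ is the free monoid on the irreducible trees.
The tree $B_+(\bullet)$ is irreducible, and so is every tree whose largest
branch is repeated.
\end{prop}
\begin{proof}
The only divisor of kind (a) is $\bullet$, so $\Div(t)$ is a chain by
induction. Hence each $t\ne\bullet$ has exactly one irreducible divisor, and
unique factorization follows by induction on degree. The tree $B_+(\bullet)$
has degree 1. If $t_1=t_2$, then in (b) we have $t_2\le t'\le t_1$, so $t$
itself is the only divisor of that kind.
\end{proof}

For finite $p$ the monoid is not free, because the trees $[z;\,]$ commute.
We measure this by the reduced homology of the order complex of the poset
$I(t)=\Div(t)\setminus\{\bullet,t\}$.

\begin{prop}
Let $p$ be prime, $t\ne\bullet$, and $i\ge2$. If
$\widetilde H_{i-2}(I(t);k)\ne0$ for some field $k$, then $t$ has degree at
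least $p\si_i$.
\end{prop}
\begin{proof}
We prove the same statement with $U\setminus\{t\}$ in place of $I(t)$, for any
tree $t=[z;t_1,\dots,t_r]$ and any nonempty upper set $U$ of $\Div(t)$.
Suppose first that $r>0$. If $U$ contains a divisor of kind (a), then it
contains $[z;\,]$. This element differs from $t$ and is comparable with every
divisor, so $U\setminus\{t\}$ is contractible. Otherwise $U$ is isomorphic to
an upper set of $\Div(t_1)$, and we use induction.
\par
If $r=0$, regard $U$ as an upper set of monomials dividing $z$. Write
$\rad(y)$ for the product of the distinct trees occurring in $y$. The map
$y\mapsto z/\rad(z/y)$ is an order-preserving map of $U\setminus\{z\}$ into
itself that sends each element to a multiple of it. It is therefore a
homotopy equivalence onto its image \cite[\S10]{Bj}. The image consists of
the monomials $z/\prod_{a\in S}a$ that lie in $U$, where $S$ is a nonempty
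set of trees occurring in $z$. These sets $S$ are the nonempty faces of a
simplicial complex, whose barycentric subdivision is the order complex of the
image. A simplicial complex with $\widetilde H_{i-2}\ne0$ has at least $i$
vertices. So $z$ contains $i$ distinct trees, and the degree $p|z|$ of $t$ is
at least $p\si_i$.
\end{proof}

\section{Kreimer's Hopf Algebra over the Integers}
For a commutative ring $k$, let $\HK(k)$ be the polynomial algebra over $k$
on $\T$, with a forest $u$ in degree $|u|$. Its coproduct is the algebra
homomorphism given on trees by
$$
\De(t)=t\otimes1+\sum_C P^C(t)\otimes R^C(t).
$$
Here $C$ runs over the sets of edges of $t$ that meet each path from the root
at most once. After $C$ is removed, $R^C(t)$ is the component of the root and
$P^C(t)$ is the product of the other components. The graded dual
$\HK^{gr}(k)$ has the basis $\{Z_u\}$ dual to the forests, with
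$\De(Z_u)=\sum_{u'u''=u}Z_{u'}\otimes Z_{u''}$. Its primitives are spanned by
the $Z_t$ with $t$ a tree.
\par
The Hopf algebra $\HGL(k)$ is the free $k$-module $k\{\T\}$, graded by degree,
with the product $\circ$. Its coproduct sends $t$ to the sum of the terms
$B_+(u')\otimes B_+(u'')$ over all ways of distributing the (distinguished)
branches of $t$ between $u'$ and $u''$. Hoffman's theorem
\cite[Prop.~4.4]{Ho} says that
$$
\chi:\HGL(k)\to\HK^{gr}(k),\qquad\chi(t)=|SG(t)|\,Z_{B_-(t)},
$$
is an isomorphism of Hopf algebras when $k$ is a field of characteristic zero.
All the structure constants are integers, so $\chi$ is a homomorphism of Hopf
algebras for every $k$.
\par
In this section we take $p=\infty$ in the constructions of \S2, and write
$A=\HK^{gr}(\Z)$.

\begin{prop}
$A$ is the free associative ring on the elements $Z_u$ for which $B_+(u)$ is
irreducible.
\end{prop}
\begin{proof}
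For $s\ne\bullet$ we have $w(t)\,|SG(s*t)|=|SG(s)|\,|SG(t)|$. This is clear
for $t=\bullet$, and follows in general by induction, since equations
\eqref{sg} and \eqref{star} give
$$
\frac{|SG(s*t)|}{|SG(t)|}=\frac{|SG(s*t_1)|}{\mu\,|SG(t_1)|}.
$$
Put $Y_t=Z_{B_-(t)}$. Applying $\chi$ to Proposition 2.2 and dividing by
$|SG(s)|\,|SG(t)|$, we find that $Y_sY_t-Y_{s*t}$ is a linear combination of
the $Y_{t'}$ with $t'<s*t$. The coefficients are integers because $Y_sY_t\in A$.
By Propositions 2.1 and 2.3, the words in the $Y_t$ with $t$ irreducible are
therefore related to the basis $\{Y_t\}$ by a unitriangular integer matrix in
each degree.
\end{proof}

Let $A_+$ be the part of $A$ of positive degree, and $Q_n$ the degree-$n$
part of $A_+/A_+^2$. Then $Q_n$ is free abelian, and its rank $q_n$ is the
number of irreducible trees of degree $n$. The first equation below follows
from Proposition 2.3, and the second defines integers $c_d$:
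\begin{equation}\label{qc}
\sum_{n\ge0}T_nx^n=\Big(1-\sum_{n\ge1}q_nx^n\Big)^{-1},\qquad
q_n=\sum_{d\mid n}c_d .
\end{equation}
The first values are
$$
\begin{array}{c|rrrrrrrr}
n&1&2&3&4&5&6&7&8\\ \hline
T_n&1&2&4&9&20&48&115&286\\
q_n&1&1&1&2&3&8&16&41\\
c_n&1&0&0&1&2&7&15&39
\end{array}
$$
\par
The generators of Proposition 3.1 are not adapted to the coproduct, and our
next task is to replace them. A curve of weight $d\ge1$ is a sequence of terms
$\ga_m\in A_{dm}$, $m\ge0$, with $\ga_0=1$ and
$$
\De(\ga_m)=\sum_{i+j=m}\ga_i\otimes\ga_j .
$$
(Curves are also called sequences of divided powers; cf. \cite{Ha}.) For
example, $\zeta_m=Z_{\bullet^m}$ defines a curve $\zeta$ of weight 1. Through
the formula $u\mapsto\sum_m\<\ga_m,u\>x^m$, a curve is the same as a graded
ring homomorphism $\HK(\Z)\to\Z[x]$, where $x$ has degree $d$. In the same way
a finite curve $\ga_0,\dots,\ga_m$ is a homomorphism to $\Z[x]/(x^{m+1})$.
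Since $\HK(\Z)$ is a polynomial ring, every finite curve extends to a curve.
A finite curve also remains one if we add to its last term $\ga_m$, $m\ge1$,
a primitive of the same degree.
\par
The following is a special case of a result of Milnor and Moore
\cite[\S4]{MM}; for trees it has a short direct proof.

\begin{prop}
Let $h\in\HK(k)$ be a homogeneous primitive with $\<Z_t,h\>=0$ for all trees
$t$. If $k=\Q$ then $h=0$, and if $k=\F_p$ then $h$ is a $p$th power.
\end{prop}
\begin{proof}
For each tree $t$, the map $D_t=(\id\otimes Z_t)\De$ is a derivation of
$\HK(k)$. We have $D_t(h)=\<Z_t,h\>=0$, and $D_t(t')=\de_{t,t'}$ for trees $t'$
with $|t'|\le|t|$. If some $\partial h/\partial t$ is nonzero, choose such a
$t$ with $|t|$ maximal. The chain rule then gives
$D_t(h)=\partial h/\partial t\ne0$, a contradiction. So all the partial
derivatives of $h$ vanish, and the conclusion follows.
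\end{proof}

Let $P_n$ be the image in $Q_n$ of the primitives of $A$ of degree $n$.

\begin{prop}
$P_n$ has finite index in $Q_n$. If the terms of a family of curves span
$Q_j$ for $1\le j<n$, then their terms of degree $n$ span $Q_n/P_n$.
\end{prop}
\begin{proof}
A homomorphism $Q_n\to k$ is the same as a primitive of $\HK(k)$ of degree
$n$. So the first statement is the case $k=\Q$ of Proposition 3.2. If the
second is false, then for some prime $p$ there is a nonzero primitive
$h\in\HK(\F_p)$ of degree $n$ that vanishes on all the $Z_t$ and on all terms
of the curves. By Proposition 3.2, $h=g^p$ with $g$ of degree $n/p$. The
element $\De(g)-g\otimes1-1\otimes g$ lies in a polynomial ring and has $p$th
power zero, so $g$ is primitive. Each curve of the family gives a ring
homomorphism $\HK(\F_p)\to\F_p[x]$ that kills $h$, and hence kills $g$. Thus
$g$ vanishes on a spanning set of $Q_{n/p}$. So $g=0$, a contradiction.
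\end{proof}

To pass from a spanning set to a basis over $\Z$, we use a variant of
Gasch\"utz's lemma on lifting generators.

\begin{prop}
Let $P$ be a subgroup of finite index in a free abelian group $Q$ of rank $q$.
Suppose $y_1,\dots,y_r\in Q$ span $Q/P$, and $r<q$. Then $Q$ has a basis
$b_1,\dots,b_q$ with $b_i-y_i\in P$ for $i\le r$ and $b_i\in P$ for $i>r$.
\end{prop}
\begin{proof}
Let $N$ be the index of $P$; we may assume $N>1$. Identify $Q$ with $\Z^q$,
and put $y_i=0$ for $r<i\le q$. For a prime $p\mid N$, choose a maximal
subfamily of the $y_i$ that is linearly independent in $Q/pQ$. It can be
completed to a basis of $Q/pQ$ by elements of $P$. Adding one of these
elements to each of the remaining $y_i$ turns $y_1,\dots,y_q$ into a basis of
$Q/pQ$. By the Chinese remainder theorem, there are thus $y_i'\in y_i+P$ whose
determinant is prime to $N$. Since $y_q'\in P$, we may replace $y_q'$ by an
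integer multiple so as to make the determinant 1 mod $N$. The map
$SL_q(\Z)\to SL_q(\Z/N\Z)$ is surjective, so $Q$ has a basis with
$b_i\in y_i'+NQ\subseteq y_i+P$.
\end{proof}

We can now determine $A$ as a Hopf algebra.

\begin{prop}
There is a family of curves in $\HK^{gr}(\Z)$, containing $\zeta$ and having
exactly $c_d$ members of weight $d$ for each $d\ge1$, whose terms of positive
degree freely generate $\HK^{gr}(\Z)$ as an associative ring.
\end{prop}
\begin{proof}
We choose the terms of degree $n$ by induction on $n$, so that they form a
basis of $Q_n$. By Propositions 2.3 and 3.1, $\zeta_n$ belongs to a basis of
$Q_n$ for every $n\ge1$. As $q_1=q_2=q_3=1$, the curve $\zeta$ suffices through
degree 3. Let $n\ge4$, and suppose that we have $\zeta$ and $c_d$ finite curves
of weight $d$ for $1<d<n$, with all their terms of degree less than $n$ chosen.
\par
We first show that $c_n>0$. Let $\pi_d$ be the number of forests with $d$
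vertices that are not proper powers. For $d<n$, the terms $\ga_1$ of our curves
of weight $d$ are linearly independent primitives. So $c_d$ is at most the
number of trees with $d$ vertices, and hence $c_d\le\pi_d$. By Proposition 2.3,
$B_+(u)$ is irreducible whenever the nonempty forest $u$ is a proper power.
Therefore
$$
q_n\ge\sum_{d\mid n,\ d<n}\pi_d\ge\sum_{d\mid n,\ d<n}c_d .
$$
If $n$ is even the second inequality is strict, since $\pi_2=1$ and $c_2=0$.
If $n$ is odd the first is strict, since $u=\ell_2^{\,2}\,\bullet^{n-4}$ is not
a proper power and $B_+(u)$ is irreducible. So $c_n>0$.
\par
Now extend each of our finite curves to a curve in any way. Let $y_1,\dots,y_r$
be the terms of degree $n$ of the curves other than $\zeta$. The group
$Q=Q_n/\Z\zeta_n$ is free of rank $r+c_n>r$. Let $P$ be the image of $P_n$ in
it. By Proposition 3.3, the hypotheses of Proposition 3.4 hold. So we can add
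primitives to the $y_i$, and find $c_n$ further primitives, in such a way that
these elements and $\zeta_n$ form a basis of $Q_n$. Take the corrected $y_i$ as
the last terms of the old finite curves, discarding their later terms, and take
the further primitives as the terms $\ga_1$ of $c_n$ new ones. This completes
the induction.
\par
The terms so chosen generate $A$, since they span every $Q_n$. By equation
\eqref{qc}, the free ring on them has the same finite rank as $A$ in each
degree. So they generate $A$ freely.
\end{proof}

\begin{remark}
The free ring on the terms of one curve is the Hopf algebra of noncommutative
symmetric functions, with degrees multiplied by the weight. So for every
commutative ring $k$, the Hopf algebra $\HK^{gr}(k)$ is a free product of such
Hopf algebras. Dually, $\HK(k)$ has a basis of words in the letters $(\ga,m)$,
where $\ga$ is a curve of the family and $m\ge1$. The coproduct is
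deconcatenation. The product is the quasi-shuffle product \cite{Hq} in which
$(\ga,i)$ and $(\ga,j)$ merge to $(\ga,i+j)$, and letters from different curves
do not merge. Unlike $\HK(\Q)$, the ring $\HK(\Z)$ is not a shuffle algebra:
the shuffle square of a letter is divisible by 2, whereas $\HK(\F_2)$ is a
domain.
\par
The closest earlier result of this type is Kuhn's classification \cite{Ku} over
perfect fields. The inequality $c_n>0$ and Proposition 3.4 are what allow us to
treat all primes at once. Our construction involves choices, and we do not have
a closed formula for the curves other than $\zeta$.
\end{remark}

\section{The Grossman-Larson Hopf Algebra over the Integers}
Write $H_{i,n}(k)$ for the degree-$n$ part of $\Tor_i^{\HGL(k)}(k,k)$. It is
the homology of the bar complex, which is spanned by the tensors
$[x_1|\cdots|x_i]$ of elements of positive degree, with differential
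$$
d[x_1|\cdots|x_i]=\sum_{j=1}^{i-1}(-1)^j[x_1|\cdots|x_j\circ x_{j+1}|\cdots|x_i].
$$
Thus $H_{1,n}(k)=H_{1,n}(\Z)\otimes k$ is the module of indecomposables of
degree $n$. When $k$ is a field, $\dim H_{2,n}(k)$ is the number of relations of
degree $n$ in a minimal presentation of $\HGL(k)$.
\par
For trees $a$ and $b$, let $a\graft b=B_+(a)\circ b$ be the sum of the ways of
attaching $a$ to a vertex of $b$. This is the product of the free pre-Lie algebra
on one generator \cite{CL}. Let $L$ be $k\{\T\}$ with the Lie bracket
$[a,b]=a\graft b-b\graft a$, graded by the number of vertices. Since
$$
B_+(a)\circ B_+(b)=B_+(ab)+B_+(a\graft b),
$$
the map $B_+$ induces a homomorphism of Hopf algebras from the enveloping algebra
of $L$ to $\HGL(k)$. The product $B_+(a_1)\circ\dots\circ B_+(a_r)$ is
$B_+(a_1\cdots a_r)$ plus trees with fewer branches, so by the
Poincar\'e-Birkhoff-Witt theorem this homomorphism is an isomorphism for every
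$k$. As $L$ is a free $k$-module, $H_{i,n}(k)$ is also computed by the
Chevalley-Eilenberg complex $\Lambda^*L$ \cite[Ch.~XIII]{CE}.

\begin{prop}
For any commutative ring $k$ and $i\ge2$, we have $nH_{i,n}(k)=0$. Also, $n$
annihilates the torsion subgroup of $H_{1,n}(\Z)$.
\end{prop}
\begin{proof}
Let $M$ be the free $k$-module on the rooted trees with one marked vertex. The
operation $\graft$ is defined for trees with marks, and
$a\graft(b\graft c)-(a\graft b)\graft c$ is still symmetric in $a$ and $b$. So
$M$ is an $L$-module under $[a,x]=a\graft x-x\graft a$.
\par
Let $M_h$ be spanned by the trees whose mark is at distance at least $h$ from
the root. If $x\in M_h$, then $a\graft x\in M_h$ and $x\graft a\in M_{h+1}$.
Deleting the edges on the path from the root to the mark identifies the basis of
$M_h/M_{h+1}$ with the sequences of $h+1$ rooted trees. Thus
$$
M_h/M_{h+1}\cong k\{\T\}^{\otimes(h+1)},
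$$
where $L$ acts diagonally by $\graft$. Under $\graft$, the module $k\{\T\}$ is
the left regular module of $\HGL(k)$. The tensor product of the regular module
of a Hopf algebra with a module that is free over $k$ is a free module. So the
Lie algebra homology $H_j(L;M_h/M_{h+1})$ is zero for $j>0$, and is free over
$k$ for $j=0$. The filtration is finite in each degree, so the same is true of
$H_j(L;M)$.
\par
We can regard $M\otimes\Lambda^{i-1}L$ as the span of the exterior products of
$i$ trees of which exactly one is marked. Its differential is then given by the
same formula as that of $\Lambda^iL$, namely the signed sum of the ways of
bracketing two factors. Marking one vertex in all possible ways, and erasing the
mark, are both compatible with the bracket. They therefore define chain maps
$$
\Lambda^iL\longrightarrow M\otimes\Lambda^{i-1}L\longrightarrow\Lambda^iL,
$$
whose composite is multiplication by $n$ in degree $n$. So multiplication by $n$
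on $H_{i,n}(k)$ factors through $H_{i-1}(L;M)$, and both statements follow.
\end{proof}

\begin{remark}
For $k=\Q$ this gives another proof of Foissy's theorem that $L$ is free. The
freeness of the tensor powers of $k\{\T\}$ is also used in F.~Chapoton's proof
\cite{Ch}, which passes from them to symmetric powers and needs characteristic
zero at that point. The marking of a vertex occurs as the vertical differential
of the aromatic bicomplex of Laurent, McLachlan, Munthe-Kaas and Verdier; see
\cite{DL}.
\end{remark}

We now combine this result with those of \S2. The method of filtering the bar
complex by leading terms goes back to D.~Anick \cite{An}, and the use of posets
of divisors for the homology of a monoid algebra to O.~A.~Laudal and
A.~Sletsj\o e \cite{LS}.

\begin{prop}
Let $k$ be a field of characteristic $p>0$, and let $i\ge2$. Then
$H_{i,n}(k)\ne0$ if and only if $p\mid n$ and $n\ge p\si_i$.
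\end{prop}
\begin{proof}
We use the order and the product $*$ belonging to $p$. Put
$\bar t=t/w(t)\in\HGL(k)$. By Proposition 2.2 and equation \eqref{w},
$$
\bar s\circ\bar t=\overline{s*t}+(\text{a linear combination of smaller trees}).
$$
Filter the degree-$n$ part of the bar complex by giving
$[\bar t_1|\cdots|\bar t_j]$ the level $t_1*\dots*t_j$. There are finitely many
levels, and by Proposition 2.1 the differential does not raise them. The graded
piece at level $t$ has a basis indexed by the factorizations $t=t_1*\dots*t_j$
into trees other than $\bullet$, and its differential multiplies adjacent factors
by $*$. Such a factorization is equivalent to the chain
$$
t_j,\quad t_{j-1}*t_j,\quad\dots,\quad t_2*\dots*t_j
$$
in $I(t)$, and multiplying adjacent factors deletes one element of the chain. So
the $j$th homology of this piece is $\widetilde H_{j-2}(I(t);k)$. By Proposition
2.4, it vanishes when $j\ge2$ and $n<p\si_j$. Together with Proposition 4.1, this
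shows that the conditions are necessary.
\par
For a tree $a$, put $e_a=B_+(a^p)$. By the second statement of Proposition 2.2,
\begin{equation}\label{comm}
e_a\circ e_b=B_+(a^pb^p)=e_b\circ e_a
\end{equation}
in $\HGL(k)$. Hence for any trees $b_1,\dots,b_j$, the sum over permutations
$$
\omega(b_1,\dots,b_j)=\sum_{\tau}\sgn(\tau)\,
[e_{b_{\tau(1)}}|\cdots|e_{b_{\tau(j)}}]
$$
is a cycle. List all rooted trees as $a_1,a_2,\dots$ with
$|a_1|\le|a_2|\le\cdots$, so that $\si_j=|a_1|+\dots+|a_j|$. We claim that for
each $j\ge1$ the cycle $\omega_j=\omega(a_1,\dots,a_j)$, of degree $p\si_j$, is
not a boundary.
\par
The terms of $\omega_j$ are, up to sign, distinct basis elements of level
$t=[a_1\cdots a_j;\,]$. Suppose $\omega_j=d\beta$, and choose $\beta$ with its
highest level $t'$ as low as possible. Then $t'\ge t$. We cannot have $t'=t$,
since $t$ is not a product of $j+1$ trees other than $\bullet$. So $t'>t$, and the
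part of $\beta$ of level $t'$ is a cycle in its graded piece. Because
$p\si_j<p\si_{j+1}$, it is a boundary there. Subtracting a boundary from $\beta$
then lowers $t'$. This contradiction proves the claim, and with it the case
$n=p\si_i$.
\par
For larger $n$ we need a linear functional. In $\HK(\Q)$ we have
$\De(\ell_m)=\sum_{j=0}^m\ell_j\otimes\ell_{m-j}$, where $\ell_0=1$. So the
homogeneous parts of $\log(1+\ell_1+\ell_2+\cdots)$ are primitive, and
$$
\phi(t)=\<\chi(t),\log(1+\ell_1+\ell_2+\cdots)\>
$$
vanishes on all products of two elements of positive degree. Expanding the
logarithm and using equation \eqref{sg}, we find that
$\phi(t)=(-1)^{r-1}(r-1)!$ if $t=B_+(\ell_{m_1}\cdots\ell_{m_r})$ with $r\ge1$,
and $\phi(t)=0$ for all other trees. So $\phi$ is defined over $\Z$, and
$\phi(e_{\ell_m})=\pm(p-1)!$ is nonzero in $k$.
\par
Now suppose $p\mid n$ and $n>p\si_i$, and put $m=n/p-\si_{i-1}$. Then $m>|a_i|$.
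Let $\phi'$ agree with $\phi$ in degree $pm$ and vanish in other degrees. Since
$\phi'$ vanishes on products, the map
$$
\Phi[x_1|x_2|\cdots|x_j]=\phi'(x_1)[x_2|\cdots|x_j]
$$
anticommutes with $d$. The cycle $\omega=\omega(\ell_m,a_1,\dots,a_{i-1})$ has
degree $n$, and $e_{\ell_m}$ is its only entry of degree $pm$. Hence
$\Phi(\omega)=\phi(e_{\ell_m})\,\omega_{i-1}$. This is not a boundary, and so
neither is $\omega$.
\end{proof}

\begin{remark}
It follows that in characteristic $p$ the algebra $\HGL(k)$ has infinite global
dimension, and that the Lie algebra $L$ is not free. The first relation is
\eqref{comm} with $a=\bullet$ and $b=\ell_2$, in degree $3p$. Proposition 4.2
locates all the nonzero groups $H_{i,n}(k)$ with $i\ge2$, but we have not
determined their dimensions.
\end{remark}

The same cycles locate the torsion over $\Z$. Note that the next result includes
the case $i=1$, that is, the abelianization $L/[L,L]$.

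\begin{prop}
Let $p$ be prime and $i\ge1$. Then $H_{i,n}(\Z)$ has an element of order $p$ if
and only if $p\mid n$ and $n\ge p\si_{i+1}$.
\end{prop}
\begin{proof}
The universal coefficient theorem gives an exact sequence
$$
H_{i+1,n}(\Z)\longrightarrow H_{i+1,n}(\F_p)\longrightarrow
\{x\in H_{i,n}(\Z):px=0\}\longrightarrow0 .
$$
So the conditions are necessary, by Proposition 4.2. Suppose they hold, and let
$\omega\in H_{i+1,n}(\F_p)$ be the nonzero class constructed in the preceding
proof. It suffices to show that $\omega$ is not the reduction of a class
$x\in H_{i+1,n}(\Z)$. Any such $x$ has finite order, by Proposition 4.1.
\par
By the necessity just proved, $H_{j,p\si_j}(\Z)$ has no element of order $p$ for
any $j\ge1$. So its elements of finite order reduce to zero mod $p$. If
$n=p\si_{i+1}$, this applies to $x$ and contradicts $\omega\ne0$. If
$n>p\si_{i+1}$, it applies to $\Phi(x)\in H_{i,p\si_i}(\Z)$, since $\Phi$ is
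defined over $\Z$, and contradicts $\Phi(\omega)\ne0$.
\end{proof}

We can now give the exact range of Hoffman's duality. For a graded Hopf algebra
$\mathcal H$, let $\mathcal H_{\le n}$ be the sum of its parts of degree at most
$n$. This is a subcoalgebra of $\mathcal H$. It is also an algebra, namely the
quotient of $\mathcal H$ by its parts of higher degree.

\begin{prop}
Let $k$ be a commutative ring and $n\ge0$.
\begin{enumerate}
\item $\HGL(k)_{\le n}$ and $\HK^{gr}(k)_{\le n}$ are isomorphic as $k$-coalgebras
if and only if $n!$ is invertible in $k$. In that case $\chi$ is an isomorphism
between them, both of coalgebras and of algebras.
\item They are isomorphic as $k$-algebras if and only if $\lfloor n/3\rfloor!$ is
invertible in $k$. In that case there is an isomorphism that preserves degrees.
\item If $k$ is a $\Q$-algebra, then $\chi:\HGL(k)\to\HK^{gr}(k)$ is an
isomorphism of Hopf algebras. Otherwise $\HGL(k)$ and $\HK^{gr}(k)$ are isomorphic
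neither as $k$-algebras nor as $k$-coalgebras.
\end{enumerate}
The statements of nonexistence include maps that do not preserve degrees.
\end{prop}
\begin{proof}
If a prime $p$ is not invertible in $k$, then $k$ has a residue field of
characteristic $p$, and an isomorphism over $k$ induces one over that field. So in
proving nonexistence we may assume that $k$ is a field of characteristic $p$.
\par
For the first part, $|SG(t)|$ divides $n!$ when $t$ has degree at most $n$. So
$\chi$ is bijective in these degrees if $n!$ is invertible. Now let $k$ be a field
of characteristic $p\le n$. Each of the two coalgebras has a unique grouplike
element, so the dimension of its space of primitives is an invariant. In
$\HK^{gr}(k)_{\le n}$ this space has the basis $\{Z_t:|t|\le n\}$. In
$\HGL(k)_{\le n}$ it contains the $B_+(t)$ with $|t|\le n$, and also
$B_+(\bullet^p)$. So the coalgebras are not isomorphic.
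\par
For the second part, $H_{1,m}(\Z)$ has rank $q_m$, by Proposition 3.1 and Hoffman's
theorem over $\Q$. By Proposition 4.3 and $\si_2=3$, the primes that occur in the
torsion of $\bigoplus_{m\le n}H_{1,m}(\Z)$ are exactly those with $3p\le n$.
Suppose they are all invertible in $k$. Then $H_{1,m}(k)$ is free of rank $q_m$ for
$1\le m\le n$. Send the $q_m$ free generators of $\HK^{gr}(k)$ of degree $m$ to
representatives of a basis of $H_{1,m}(k)$. This defines a surjective homomorphism
of graded algebras $\HK^{gr}(k)_{\le n}\to\HGL(k)_{\le n}$. Both are free
$k$-modules of the same finite rank, so it is an isomorphism.
\par
Suppose instead that $k$ is a field of characteristic $p$ with $3p\le n$. The
radical $J$ of either truncated algebra is its part of positive degree. The
dimension of $J/J^2$ is $q_1+\dots+q_n$ for $\HK^{gr}(k)_{\le n}$, and the
$p$-torsion makes it strictly larger for $\HGL(k)_{\le n}$. So the algebras are not
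isomorphic.
\par
The first statement of the third part follows from the first part. For the second
statement, let $k$ be a field of characteristic $p$. The free algebra
$\HK^{gr}(k)$ has global dimension 1, while $\HGL(k)$ has infinite global dimension
by Proposition 4.2. Finally, the algebra of all linear functionals on the coalgebra
$\HK^{gr}(k)$ is the completion of $\HK(k)$ by degree, which is a domain. On
$\HGL(k)$, let $\xi$ be the functional that takes the coefficient of
$B_+(\bullet)$. Then $\xi^p$ is $p!$ times the functional that takes the coefficient
of $B_+(\bullet^p)$. So $\xi\ne0$ and $\xi^p=0$, and the coalgebras are not
isomorphic.
\end{proof}

\end{document}
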